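\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gP}{\mathfrak P}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\n}{\operatorname{N}}
\newcommand{\vep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The size of regulators]
{The size of regulators in families of number fields and of quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

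\begin{abstract}
We prove that in almost all cubic, $\gS_4$-quartic and quintic fields every unit of infinite order has logarithmic height at least $(\log|\Delta|)^{3/2-\vep}$, and we deduce a new upper bound for the mean class number. The proof rests on a specialization theorem for $S$-units which holds in every degree. By a second method we prove that on almost all quadratic twists of an abelian variety every rational point of infinite order has canonical height at least $(\log|d|)^{1+\log2-\vep}$. In both settings the smallest solution is therefore almost always larger than any fixed power of the discriminant.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a number field $K$ we write $\Delta_K$, $h_K$ and $R_K$ for the discriminant, the class number and the regulator. Kable and Yukie \cite{KY} found the mean value of $h_FR_Fh_{F^*}R_{F^*}$ as $F$ runs through the quadratic fields. Here $F^*$ is \emph{paired} with $F$, that is, it is the third quadratic subfield of the compositum of $F$ with a fixed quadratic field. In theorems of this kind the class number appears only together with the regulator. To study the class number alone one must know how large $R_K$ usually is, and that is the subject of this paper.

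Suppose that $K$ has fixed degree, unit rank $r$, and no subfields other than $\Q$ and $K$. Then its units of infinite order have logarithmic height $\gg\log|\Delta_K|$, and so $R_K\gg(\log|\Delta_K|)^r$; see Remak \cite{Remak} and Silverman \cite{Sil1}. For almost all real quadratic fields the implied constant was improved by Hooley \cite{Hooley}, Fouvry and Jouve \cite{FJ} and Reuss \cite{Reuss}. Diao \cite{Diao} has recently gained an unbounded factor: almost all real quadratic fields satisfy $R_K\gg(\log\Delta_K)^{3/2}(\log\log\Delta_K)^{-1/2}$. His proof uses the particular shape of Pell's equation, and we know of no earlier result of this kind in higher degree.

Let $\cF_n(X)$ be the set of fields $K$ of degree $n$ with $|\Delta_K|\le X$ whose normal closure has group $\gS_n$. Let $\Ht$ be the absolute logarithmic Weil height. We put
\begin{equation*}
T_X=\frac{(\log X)^{3/2}}{\log\log X},\qquad
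W(X,T)=\frac{U\log U}{\log\log X}\quad\text{where}\quad U=\frac{(\log X)^3}{T^2}.
\end{equation*}
Our main results on number fields are the following two theorems.

\begin{thm}\label{main1}
Fix $2\le n\le5$, a finite set $S$ of primes and $B\ge1$. There is $c>0$ such that, for large $X$ and $\log X\le T\le BT_X$, the number of $K\in\cF_n(X)$ containing an $S$-unit $u\notin\Q$ with $\Ht(u)\le T$ is $O(Xe^{-cW(X,T)})$.
\end{thm}

For $T=\theta\log X$ with $\theta$ fixed the bound is $O(X^{1-c'/\theta^2})$. For $T=BT_X$ it is $O(X(\log X)^{-C})$ for every $C$.

\begin{thm}\label{main2}
Let $n=3$, $4$ or $5$ and let $K$ run through the fields in $\cF_n(X)$ of unit rank $r$. Then $R_K\gg T_X^{\,r}$ for all but $o(X)$ of them, and
\begin{equation*}
\sum_K h_K\ll \frac{X^{3/2}(\log\log X)^{r+n-1}}{(\log X)^{3r/2}}.
\end{equation*}
\end{thm}

Remak's inequality gives only the exponent $r$ in place of $3r/2$. When $n=2$ and $S=\emptyset$, Theorem \ref{main1} is a slightly weaker form of Diao's theorem. When $S\ne\emptyset$ it gives new information on imaginary quadratic fields. The best lower bound known to us for the exponent of almost all of their class groups is $\gg\log X/\log\log X$, due to Pappalardi \cite{Pap} following Boyd and Kisilevsky \cite{BK}.

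\begin{cor}\label{exponent}
For all but $o(X)$ imaginary quadratic fields with $|\Delta_K|\le X$, the class group has an element of order greater than $T_X$.
\end{cor}

In degree six and above the fields have not been counted, and so we order them by a defining polynomial.

\begin{thm}\label{main3}
Fix $n\ge2$ and a finite set $S$ of primes. For a proportion $1-o(1)$ of the integral polynomials $f=x^n+a_1x^{n-1}+\dots+a_n$ with $|a_i|\le X^i$, the algebra $\Q[x]/(f)$ is a field in which every $S$-unit $u\notin\Q$ has $\Ht(u)>T_X$.
\end{thm}

The same question arises for elliptic curves, where the Tate--Shafarevich group plays the part of the class group. Let $A$ be an abelian variety over $\Q$ and $\hat h$ the canonical height attached to a symmetric ample class. For squarefree $d$ let $\chi_d$ be the character of $\Q(\sqrt d)$. The rational points of the twist $A_d$ are the $P\in A(\Qbar)$ with $\sigma P=\chi_d(\sigma)P$ for all $\sigma$. Those of infinite order satisfy $\hat h(P)\gg\log|d|$ by Silverman \cite{Sil2}. For elliptic curves Le Boudec \cite{LB} conjectured that $\hat h(P)>|d|^{1/2-\vep}$ for almost all $d$, and he improved the constant in Silverman's bound. We gain a power of $\log|d|$.

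\begin{thm}\label{main4}
Let $\vep>0$. For all but $o(X)$ squarefree $d$ with $|d|\le X$, every $P\in A_d(\Q)$ of infinite order satisfies $\hat h(P)>(\log X)^{1+\log2-\vep}$.
\end{thm}

For example, the congruent numbers have positive lower density \cite{Smith1}. So for almost every squarefree congruent number $d$, each rational right triangle of area $d$ has a side whose numerator or denominator exceeds $\exp((\log d)^{1.69})$. All our bounds remain far from the conjectured ones.

Theorems \ref{main1} and \ref{main3} come from a specialization theorem, Theorem \ref{special}. It says that in a one-parameter family of orders, for almost all values of the parameter, every small $S$-unit comes from a unit of the family. To prove it we group nearby fibers whose small units have about the same absolute values. Minkowski's theorem produces one polynomial section which is nearly as short as these units on all the fibers of a group, and which must then be proportional to each of them. The norm of this section takes many values composed of a few primes, and so it is constant. Such auxiliary polynomials go back to Thue and Siegel, and ours plays the role of the determinants in \cite{Reuss} and \cite{Diao}. A statement of the same shape for solutions of norm form equations was proved by other means by Amoroso, Masser and Zannier \cite{AMZ}.

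Theorem \ref{main4} is proved with paired fields. If points on two twists have the same descent data, then half their sum is defined over the compositum, and it has half their average height. We repeat this once for nearly every prime factor of $d$ and then apply Silverman's argument to the resulting point. The idea of finding relations among the twists in a cube by repeated use of the pigeonhole principle is due to Smith \cite{Smith2}, who used it to study Selmer groups.

The paper is arranged as follows. Section \ref{review} recalls what we need about the prehomogeneous vector spaces of Wright and Yukie. In section \ref{transport} we compare nearby fibers of a family, and in section \ref{sections} we construct the auxiliary section. The specialization theorem is proved in section \ref{small} and applied in section \ref{fields}. Section \ref{division}, which is independent of the others, contains the proof of Theorem \ref{main4}.

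\section{Notation and review of known facts}\label{review}

The letter $c$ stands for a small positive constant, not always the same. We write $\n$ for the norm and $\omega(m)$ for the number of prime factors of $m$. If $\Lambda$ is a ring then $\Lambda[1/S]$ is obtained by inverting the primes in $S$. If $u\ne0$ lies in a field of degree $n$, then
\begin{equation}\label{local-height}
\bigl|\log|u|_w\bigr|\le n\Ht(u)
\end{equation}
for every absolute value $w$ extending a standard one of $\Q$.

For $n=3,4,5$ let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of quinary alternating forms. Its dimension is $\nu=4,12,40$, and we put $\kappa=1,2,5$. Let $G_\Z$ be $\mathrm{GL}_2(\Z)$, $\mathrm{GL}_2(\Z)\times\mathrm{SL}_3(\Z)$ or $\mathrm{GL}_4(\Z)\times\mathrm{SL}_5(\Z)$, and let $\|\cdot\|$ be the maximum norm on $V$. The rational orbits were determined in \cite{WY}. We use the integral theory of Delone and Faddeev (see \cite{BST}) and of Bhargava \cite{HCL}.

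This attaches to $x\in V_\Z$ a commutative ring $\Lambda_x$ with basis $e_1=1,e_2,\dots,e_n$ and multiplication $e_ie_j=\sum_kc_{ij}^k(x)e_k$. For $i,j\ge2$ the function $c_{ij}^k$ is an integral form, of degree $\kappa$ if $k\ge2$ and of degree $2\kappa$ if $k=1$. The discriminant $\Delta(x)$ of $\Lambda_x$ is a form of degree $\nu$. The isomorphism class of $\Lambda_x$ depends only on the $G_\Z$-orbit of $x$, and every commutative ring of rank $n$ occurs. We have $\#\cF_n(X)\asymp X$, and the same holds for each signature \cite{BST,Bh4,Bh5}.

\begin{lem}\label{cusp}
Let $Y\ge1$. For all but $O(XY^{-c}+X^{1-c})$ fields $K\in\cF_n(X)$ there is $x\in V_\Z$ with $\Lambda_x\cong\co_K$ and $\|x\|\le YX^{1/\nu}$.
\end{lem}
\begin{proof}
We may assume that $Y$ is large. Let $\mathcal E$ be the $G_\Z$-invariant set of all $x$ for which $\Lambda_x$ is the ring of integers of an exceptional field. By the averaging formula (\cite[\S5]{BST}, \cite[\S2]{Bh4}, \cite[\S2.2]{Bh5}), the number of orbits in $\mathcal E$ is
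\begin{equation*}
\ll\int\#\bigl(\mathcal E\cap\lambda ua(s)\mathcal H\bigr)\,
s_1^{-b_1}\cdots s_l^{-b_l}\,du\,d^\times s\,d^\times\lambda .
\end{equation*}
Here $\mathcal H$ is compact, $u$ runs over a bounded set of unipotent elements, $a(s)$ is diagonal with all $s_i\gg1$, the $b_i$ are positive, and $0<\lambda\le X^{1/\nu}$. The coordinates of a point of $\lambda ua(s)\mathcal H$ are $O(\lambda w(s))$, where the weights $w$ have product $1$ and the weight of the first coordinate is the smallest up to a constant.

The points whose first coordinate vanishes contribute $O(X^{1-c})$. There are none if $n=3$, and for $n=4,5$ this is \cite[Lemma 11]{Bh4} and \cite[Lemma 11]{Bh5}. If there are any other points, then $\lambda w(s)\gg1$ for all $w$, and so there are $O(\lambda^\nu)$ of them. Finally the intersection is empty unless $\max s_i>Y^c$. Integration gives the lemma.
\end{proof}

\section{Transport between the fibers of a pencil}\label{transport}

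In sections \ref{transport}--\ref{small} we fix integers $n\ge2$ and $B\ge1$ and a finite set $S$ of primes. Implied constants depend only on these, and $H$ is large in terms of them.

\begin{defn}\label{pencil}
A \emph{pencil of size $H$} is a commutative $\Z[t]$-algebra $\Lambda$ with a basis $e_1=1,e_2,\dots,e_n$, whose discriminant $\Delta(t)$ is not zero, and whose structure constants have degree at most $B$ and coefficients at most $H^B$ in absolute value. For $m\in\Z$ put $\Lambda_m=\Lambda/(t-m)$ and $K_m=\Lambda_m\otimes\Q$. We call $m$ \emph{regular} if
\begin{itemize}
\item[(1)] $K_m$ is a field,
\item[(2)] each element of $\Lambda_m\setminus\Z$ has a conjugate of absolute value at least $H^{1/B}$, and
\item[(3)] $\ord_p\Delta(m)\le B$ for all $p\in S$.
\end{itemize}
An element of $K_m$ is \emph{parametric} if it is the image of a unit of $\Lambda\otimes\Q$.
\end{defn}

Put $\Sigma=S\cup\{\infty\}$ and $\gamma=1/(8\#\Sigma)$. Let $M$ be the product, over $p\in S$, of the least power of $p$ which is at least $H^{2\gamma}$. Then $M\le H^{1/4}$. Let $L$ be an integer with $2\le L\le H^{1/4}$, and put $\rho_\infty=2L$ and $\rho_p=1$ for $p\in S$.

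On $K_m\otimes\Q_v$ we use the following norm $|\cdot|_v$. If $v=\infty$ it is the largest absolute value of a conjugate. If $v=p$ it is the largest $p$-adic absolute value of a coordinate, so that the unit ball is $\Lambda_m\otimes\Z_p$. For regular $m$, condition (3) shows that $p^B$ times the maximal order lies in this ball.

Fix a regular integer $a$ with $|a|\le H$ whose distance from every complex root of $\Delta$ is at least $2H^{3/4}$. We put $t=a+My$ and identify $\Q_v^n$ with $K_a\otimes\Q_v$ by means of the basis. If $m=a+Mj$ with $|j|\le L$ then $|m-a|\le H^{1/2}$, and so
\begin{equation}\label{disc-const}
|\Delta(m)|\asymp|\Delta(a)|.
\end{equation}

\begin{lem}\label{phi}
There is a matrix $\Phi\in\mathrm{GL}_n(\Q[[y]])$ with $\Phi(0)=1$ which has the following properties for every $v\in\Sigma$.
\begin{itemize}
\item[(1)] The coefficients of $y^k$ in $\Phi$ and in $\Phi^{-1}$ have operator norm at most $\rho_v^{-k}H^{O(1)-\gamma k}$.
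\item[(2)] If $j\in\Z$, $|j|\le L$ and $m=a+Mj$, then the sum $\Phi(j)$, taken in $\Q_v$, is the matrix of an isometric isomorphism of algebras $\iota_v\colon K_m\otimes\Q_v\to K_a\otimes\Q_v$.
\end{itemize}
\end{lem}
\begin{proof}
Put $z=t-a$. Since $\Delta(a)\ne0$, the algebra $\Lambda\otimes_{\Z[t]}\Q[[z]]$ is \'etale over $\Q[[z]]$. So it has a unique isomorphism onto $K_a[[z]]$ which is the identity modulo $z$. Let $\phi(z)=\sum\phi_kz^k$ be its matrix and put $\Phi(y)=\phi(My)$.

The derivation $d/dt$ extends uniquely to $\Lambda[1/\Delta]$. Let $\Theta$ be the $\Q(t)$-linear map sending each $e_i$ to its derivative. By uniqueness $\phi$ commutes with differentiation, so that $\phi'=\phi\Theta$. Differentiating $e_ie_j=\sum c_{ij}^ke_k$ gives
\begin{equation*}
e_i\Theta e_j+e_j\Theta e_i-\Theta(e_ie_j)=\sum_k(c_{ij}^k)'e_k .
\end{equation*}
Let $(e_i^*)$ be the dual basis for the trace form. Multiply by $e_i^*$ and sum over $i$. Since $\sum e_ie_i^*=1$ and $\sum_i e_je_i\otimes e_i^*=\sum_i e_i\otimes e_je_i^*$, we obtain $\Theta e_j=\sum_{i,k}(c_{ij}^k)'e_i^*e_k$. Thus $\Delta\Theta$ has entries in $\Z[t]$. By induction $\Delta^k\phi^{-1}\phi^{(k)}$ has entries in $\Z[t]$, and so $k!\,\Delta(a)^k\phi_k$ is an integral matrix.

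Suppose $v=p\in S$. Then $\ord_p\phi_k\ge-(B+1)k$, and hence $M^k\phi_k$ has norm at most $H^{-\gamma k}$. The same bound holds for the coefficients of $\Phi^{-1}$, by the geometric series. In particular $\Phi(j)\in\mathrm{GL}_n(\Z_p)$.

Suppose $v=\infty$. By the differential equation $\phi$ is holomorphic for $|z|\le H^{3/4}$, and $\phi(z)$ is an isomorphism of algebras at each point. Let $\sigma$ run through the embeddings of $K_a$ in $\C$. The number $\sigma(\phi(z)e_i)$ is an eigenvalue of multiplication by $e_i$ in the fiber at $a+z$, and so it is at most $H^{O(1)}$. The matrix of these numbers has determinant $\pm\Delta(a+z)^{1/2}$, which has absolute value at least $1$. Therefore $\phi(z)$ and $\phi(z)^{-1}$ have norm at most $H^{O(1)}$. Cauchy's inequality gives (1), because $2LM/H^{3/4}\le H^{-\gamma}$.

In both cases the series converges at $y=j$ and its multiplicativity passes to the sum. This proves (2).
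\end{proof}

\section{The lattice of polynomial sections}\label{sections}

We keep the notation of section \ref{transport}. Let $T\ge\log H$ and let $N\ge1$ be an integer. Suppose we are given $\tau_v\in(K_a\otimes\Q_v)^\times$ for $v\in\Sigma$ such that
\begin{equation}\label{tau}
|\tau_v^{\pm1}|_v\le e^{O(T)},\qquad\prod_{v\in\Sigma}|\n(\tau_v)|_v=1 .
\end{equation}
A \emph{section} is a vector $F$ of $n$ polynomials in $y$ of degree less than $N$. If its coefficients are rational, we regard it as an element of $\Lambda\otimes\Q$, and $F(j)$ as an element of $K_{a+Mj}$. If its coefficients lie in $\Q_v$, we put
\begin{equation*}
G=\tau_v^{-1}\Phi F=\sum_{k\ge0}G_ky^k,\qquad\|F\|_v=\sup_k\rho_v^k|G_k|_v .
\end{equation*}
Let $\cL$ be the lattice of sections with coefficients in $\Z[1/S]$ such that $\|F\|_p\le1$ for all $p\in S$. It has rank $nN$.

Let $\Psi_k$ and $\Psi_k^-$ be the coefficients of $\tau_v^{-1}\Phi$ and of its inverse. By Lemma \ref{phi} there is a constant $C_1$ such that
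\begin{equation}\label{psi}
\rho_v^k\|\Psi_k\|,\ \rho_v^k\|\Psi_k^-\|\le e^{C_1T}H^{-\gamma k}.
\end{equation}

\begin{prop}\label{minkowski}
There are $F_1,\dots,F_n\in\cL$, linearly independent over $\Q(y)$, such that $\prod_i\|F_i\|_\infty\le E|\Delta(a)|^{1/2}$, where
\begin{equation*}
E=2^n(2L)^{nN/2}\exp\Bigl(\frac{C_2T^2}{N\log H}\Bigr)
\end{equation*}
and $C_2$ is a constant.
\end{prop}
\begin{proof}
Give the sections over $\Q_v$ the standard measure on their $nN$ coefficients. We estimate the volume of the ball $\|F\|_v\le1$ from below. The map $F\mapsto(G_0,\dots,G_{N-1})$ is block triangular with determinant $\n(\tau_v)^{-N}$, and its inverse is given by $F_k=\sum_{i+l=k}\Psi_i^-G_l$, where $F_k$ temporarily denotes the coefficient of $y^k$. Hence for $k\ge N$ we have
\begin{equation*}
G_k=\sum_{i+l<N}\Psi_{k-i-l}\Psi_i^-G_l,
\end{equation*}
and by \eqref{psi}
\begin{equation*}
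\rho_v^k|G_k|_v\le e^{2C_1T}\sum_{l<N}(k-l)H^{-\gamma(k-l)}\rho_v^l|G_l|_v .
\end{equation*}
Put $J=\lceil4C_1T/(\gamma\log H)\rceil$. Since $H$ is large, $\sum_{i\ge1}iH^{-\gamma i}\le\frac12$ and $\sum_{i>J}iH^{-\gamma i}\le\frac12H^{-\gamma J/2}\le\frac12e^{-2C_1T}$. It follows that $\|F\|_v\le1$ as soon as
\begin{equation*}
\rho_v^l|G_l|_v\le
\begin{cases}1&\text{for }0\le l<N-J,\\ e^{-2C_1T}&\text{for }\max\{0,N-J\}\le l<N.\end{cases}
\end{equation*}
The unit ball of $K_a\otimes\Q_v$ has volume $1$ if $v\in S$, and at least $|\Delta(a)|^{-1/2}$ if $v=\infty$. The stronger condition on the last $J$ coefficients costs a factor $e^{-O(TJ)}$. By \eqref{tau}, the product over $v\in\Sigma$ of the volumes of the balls $\|F\|_v\le1$ is therefore at least
\begin{equation*}
|\Delta(a)|^{-N/2}(2L)^{-nN^2/2}e^{-O(T^2/\log H)} .
\end{equation*}
The covolume of $\cL$ is the reciprocal of the product of the $p$-adic volumes. So, by Minkowski's second theorem, the successive minima $\mu_1\le\dots\le\mu_{nN}$ of $\cL$ for $\|\cdot\|_\infty$ have product at most $(E|\Delta(a)|^{1/2})^N$.

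A $\Q(y)$-subspace of $\Q(y)^n$ of dimension $i-1$ projects injectively onto some $i-1$ of the coordinates. So it contains at most $(i-1)N$ sections which are linearly independent over $\Q$. We may therefore choose $F_1,\dots,F_n$ successively, independent over $\Q(y)$, with $\|F_i\|_\infty\le\mu_{(i-1)N+1}$. Then $\prod_i\|F_i\|_\infty^N\le\mu_1\cdots\mu_{nN}$.
\end{proof}

Let $|j|\le L$ and suppose that $m=a+Mj$ is regular. We say that $u\in\Lambda_m[1/S]^\times$ is \emph{of type $\tau$} if $|\tau_\infty/\iota_\infty(u)|_\infty\le3$ and $\tau_p/\iota_p(u)$ lies in the maximal order of $K_a\otimes\Q_p$ for all $p\in S$.

\begin{prop}\label{interpolate}
Suppose that $E\le H^{1/(2B)}$. Let $\cJ$ be a set of more than $nN$ integers $j$ as above, and for each of them let $u_j$ be of type $\tau$. Then there is a nonzero section $F$, with integral coefficients of size $e^{O(T)}$, such that $F(j)\in\Q u_j$ for all $j\in\cJ$.
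\end{prop}
\begin{proof}
Put $q=\prod_{p\in S}p^B$. For $F\in\cL$ and $j\in\cJ$ consider $\alpha=qu_j^{-1}F(j)\in\Lambda_m[1/S]$. For $v\in\Sigma$ we have
\begin{equation*}
\iota_v(\alpha)=q\cdot\frac{\tau_v}{\iota_v(u_j)}\cdot G(j).
\end{equation*}
Now $|G(j)|_p\le1$ for $p\in S$, and $|G(j)|_\infty\le2\|F\|_\infty$. Hence
\begin{equation}\label{alpha}
\alpha\in\Lambda_m,\qquad|\alpha|_\infty\ll\|F\|_\infty .
\end{equation}

Take $F_1,\dots,F_n$ from Proposition \ref{minkowski}. Their determinant has degree less than $nN$, and so it is nonzero at some $j\in\cJ$. The corresponding $\alpha_1,\dots,\alpha_n$ form a basis of $K_m$. One of them, say $\alpha_{i_0}$, may be replaced by $1$. The discriminant of the new basis is a nonzero multiple of $\Delta(m)$. By \eqref{alpha} and \eqref{disc-const},
\begin{equation*}
\prod_{i\ne i_0}\|F_i\|_\infty\gg|\Delta(m)|^{1/2}\gg|\Delta(a)|^{1/2},
\end{equation*}
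and so $F=F_{i_0}$ satisfies $\|F\|_\infty\ll E$.

For this $F$ and \emph{every} $j\in\cJ$, \eqref{alpha} gives $|\alpha|_\infty<H^{1/B}$. By condition (2) of Definition \ref{pencil}, $\alpha\in\Z$. Thus $F(j)\in\Q u_j$. Finally, \eqref{psi} shows that the coefficients of $F$ have size at most $e^{O(T)}$ at each $v\in\Sigma$, and we clear denominators.
\end{proof}

\section{Small units in a pencil}\label{small}

We first bound the number of values of a polynomial which are composed of a few primes. It is essential that the bound does not depend on the coefficients.

\begin{lem}\label{smooth}
Let $f\in\Z[y]$ have degree $D\ge1$ and let $\cP$ be a set of at most $Z$ primes, where $Z\ge16$. Let $0<s\le\frac12$ and $L\ge2$. The number of integers $|j|\le L$ for which $f(j)$ is nonzero and has all its prime factors in $\cP$ is
\begin{equation*}
\ll DZL^{1-s/4}\exp\bigl(O(Z^{2s}\log\log Z)\bigr),
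\end{equation*}
with absolute implied constants.
\end{lem}
\begin{proof}
We may assume that $f$ is primitive. For $p\in\cP$ let $\theta_{p,1},\dots,\theta_{p,D}$ be its roots in $\Qbar_p$, and let $a_{p,i}$ be a point of $\Z_p$ nearest to $\theta_{p,i}$. By Gauss's lemma, for $j\in\Z$,
\begin{equation*}
\ord_pf(j)=\sum_i\max\{0,\ord_p(j-\theta_{p,i})\}\le\sum_i\ord_p(j-a_{p,i}).
\end{equation*}
Discard those $j$ which are within $L^{1/2}$ of a complex root of $f$, and those for which $|j-a_{p,i}|_p<L^{-1/4}$ for some $p$ and $i$. This removes $O(DZL^{3/4})$ integers. Each remaining $j$ has $|f(j)|\ge L^{D/2}$.

Choose indices $i(p)$ uniformly at random and put
\begin{equation*}
m(j)=\prod_{p\in\cP}p^{\ord_p(j-a_{p,i(p)})}.
\end{equation*}
The expected value of $\log m(j)$ is at least $D^{-1}\log|f(j)|\ge\frac12\log L$, and always $\log m(j)\le\frac Z4\log L$. So $m(j)>L^{1/4}$ with probability at least $1/Z$. We fix the $i(p)$ so that this holds for a proportion at least $1/Z$ of the remaining $j$.

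Each prime power in $m(j)$ is at most $L^{1/4}$. Hence for such $j$ the number $m(j)$ has a divisor $m$ with $L^{1/4}<m\le L^{1/2}$, and $m$ determines $j$ modulo $m$. By Rankin's trick the number of these $j$ is at most
\begin{equation*}
\sum_m\frac{3L}m\le3L^{1-s/4}\prod_{p\in\cP}(1-p^{s-1})^{-1}.
\end{equation*}
To finish we note that $\sum_{p\in\cP}p^{s-1}\le\sum_{p\le Z^2}p^{s-1}\ll Z^{2s}\log\log Z$.
\end{proof}

\begin{thm}\label{special}
Let $\Lambda$ be a pencil of size $H$ and let $\log H\le T\le BT_H$. The number of regular integers $|m|\le H$ for which $\Lambda_m[1/S]^\times$ contains a non-parametric element of height at most $T$ is $O(He^{-cW(H,T)})$.
\end{thm}
\begin{proof}
Put $U=(\log H)^3/T^2$ and $W=W(H,T)$, so that
\begin{equation*}
B^{-2}(\log\log H)^2\le U\le\log H,\qquad W\le\log H .
\end{equation*}
For a small constant $\eta>0$ we take
\begin{equation*}
N=\Bigl\lceil\frac{\log H}{\eta U}\Bigr\rceil,\qquad L=\bigl\lceil e^{\eta^2U}\bigr\rceil .
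\end{equation*}
Then $T^2/(N\log H)\le\eta\log H$ and $(2L)^{nN/2}\le H^{2n\eta}$. We fix $\eta$ so that $E\le H^{1/(2B)}$ and $L\le H^{1/4}$. Note that $N\le\log H$.

Call the integers to be counted \emph{bad}, and choose an offending element for each. We discard the $O(H^{3/4})$ integers within $2H^{3/4}$ of a root of $\Delta$. We cover the others by $O(H/L)$ progressions with $L$ terms and difference $M$. Consider a progression with a remaining bad member $a$. Write its bad members as $m=a+Mj$ and the chosen elements as $u_j$.

We sort the $j$ according to the valuations of $\iota_p(u_j)$ in the field factors of $K_a\otimes\Q_p$, for $p\in S$, and according to the integer parts of the logarithms of the absolute values of the conjugates of $\iota_\infty(u_j)$. By \eqref{local-height} there are $T^{O(1)}$ classes. Let $\cJ$ be a class with more than $nN$ members. Choose $j_0\in\cJ$ and put $\tau_v=\iota_v(u_{j_0})$. Then \eqref{tau} holds, by \eqref{local-height} and the product formula, and every $u_j$ with $j\in\cJ$ is of type $\tau$.

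Take the section given by Proposition \ref{interpolate} and divide it by the greatest common divisor of its coordinates in $\Z[y]$. We obtain $F=(f_1,\dots,f_n)$, where the $f_i\in\Z[y]$ have no common root. By the Gelfond--Mignotte bound for factors, their coefficients are at most $2^Ne^{O(T)}=e^{O(T)}$. After removing at most $N$ elements from $\cJ$, we have
\begin{equation}\label{proportional}
F(j)=g_ju_j\quad\text{with }g_j\in\Q^\times\qquad(j\in\cJ).
\end{equation}
Let $f\in\Z[y]$ be the norm of $F$. It has degree $O(N)$, and $f(j)\ne0$ for $j\in\cJ$. If $f$ were constant then $F$ would be a unit of $\Lambda\otimes\Q$, and the $u_j$ would be parametric. So $f$ is not constant.

The ideal $(f_1,\dots,f_n)$ of $\Z[y]$ contains an integer $R\ne0$ with $\log|R|\ll NT$. Indeed, choose a nonzero $f_{i_1}$. If it is constant, it will serve. Otherwise some integer $0\le b\le nN$ makes $\sum_ib^{i-1}f_i$ coprime to $f_{i_1}$, and we take their resultant.

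Suppose that $p\notin S$ divides $f(j)$ for some $j\in\cJ$. Since $u_j$ is a unit of $\Lambda_m\otimes\Z_p$, \eqref{proportional} gives $\ord_pg_j>0$. Then $p$ divides every $f_i(j)$, and so $p\mid R$. Thus all the values $f(j)$ are composed of primes from one set of at most $Z=(\log H)^3$ primes. Lemma \ref{smooth}, with $s=\log U/(8\log Z)$, gives
\begin{equation*}
\#\cJ\ll L(\log H)^{O(1)}\exp\Bigl(-\frac{\eta^2W}{96}+O(U^{1/4}\log\log\log H)\Bigr).
\end{equation*}
This bound also covers the small classes and the removed elements. Both $\log\log H$ and $U^{1/4}\log\log\log H$ are $o(W)$. Summing over the classes and the progressions proves the theorem.
\end{proof}

As an illustration, let $D\in\Z[t]$ be non-constant and not a square, with positive leading coefficient, and suppose that $x^2-Dy^2=1$ has no solution in $\Q[t]$ with $y\ne0$. Then $\Q[t][\sqrt D]$ has only constant units. So for almost all $0<m\le H$ the least solution of $x^2-D(m)y^2=1$ exceeds $e^{T_H}$. Schinzel \cite{Schinzel} proved that the period of $\sqrt{D(m)}$ is unbounded in this case.

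The exponent $3/2$ comes from the two factors in $E$. The first requires $N\ll\log H$ and the second requires $T^2\ll N(\log H)^2$.

\section{Regulators and class numbers of almost all fields}\label{fields}

We use pencils of two kinds. The first is $\Z[t][x]/(f(x)+t)$, with $f\in\Z[x]$ monic of degree $n$. For the second, let $n=3$, $4$ or $5$, and fix a primitive $x_\infty\in V_\Z$ such that $\Lambda_{x_\infty}\otimes\Q$ is a field. The pencil is $\Lambda_{x+tx_\infty}$, with $x\in V_\Z$. In both cases $\Delta(t)$ is not constant.

\begin{prop}\label{two-kinds}
Let $B$ be large in terms of $n$, let $\Lambda$ be a pencil of size $H$ of either kind, and let $\log H\le T\le BT_H$. There are $O(He^{-cW(H,T)})$ integers $|m|\le H$ such that $K_m$ is an $\gS_n$-field, $\ord_p\Delta(m)\le B$ for $p\in S$, and $\Lambda_m[1/S]$ has a unit $u\notin\Q$ with $\Ht(u)\le T$.
\end{prop}
\begin{proof}
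All but $O(H^{1/2})$ integers $m$ satisfy $|\Delta(m)|\ge H^{1/2}$. Any $\alpha\in\Lambda_m\setminus\Z$ generates the $\gS_n$-field $K_m$, and so its discriminant is a nonzero multiple of $\Delta(m)$. Hence $|\alpha|_\infty\gg H^{1/(2n^2)}$ and $m$ is regular. By Theorem \ref{special} it remains to show that every unit of $\Lambda\otimes\Q$ is rational.

For the first kind, $\Lambda\otimes\Q=\Q[x]$ and this is clear. For the second, let $F=\sum f_ie_i\ne0$ with $f_i\in\Q[t]$. Let $\n_x$ be the norm form of $\Lambda_x$. By the homogeneity of the structure constants,
\begin{equation*}
\n(F)=\n_{x_\infty+x/t}(f_1,t^\kappa f_2,\dots,t^\kappa f_n).
\end{equation*}
Let $l$ be the largest degree of the $n$ arguments on the right. The form $\n_{x_\infty}$ has no nontrivial rational zero, and so $\n(F)$ has degree exactly $nl$. If $F$ is a unit then $l=0$, which means that $F\in\Q$.
\end{proof}

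\begin{proof}[Proof of Theorem \ref{main1}]
The order of $\Delta_K$ at any prime is bounded in terms of $n$, and we may increase $B$. If $n=2$ then $\co_K=\Z[x]/(x^2+bx+m)$ with $b\in\{0,1\}$ and $|m|\le X$. So Proposition \ref{two-kinds} with $H=X$ applies directly.

Let $n\ge3$. Put $W=W(X,T)\le\log X$, $Y=e^{\delta W}$ and $H=2YX^{1/\nu}$, where $0<\delta\le\frac12$. Then $\nu^{-1}\log X\le\log H\le\log X$, and so $W(H,T)\asymp W$ uniformly in $\delta$. The integral points with $\|x\|\le H/2$ are covered by $O(H^{\nu-1})$ sets $\{x+mx_\infty:|m|\le H\}$ with $\|x\|\le H/2$. By Proposition \ref{two-kinds} and Lemma \ref{cusp}, the number of fields in question is
\begin{equation*}
\ll XY^\nu e^{-cW}+XY^{-c}+X^{1-c}.
\end{equation*}
We take $\delta$ small enough.
\end{proof}

To pass to class numbers we need the following bound for the residue $\varrho_K$ of $\zeta_K$ at $1$.

\begin{lem}\label{residue}
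Let $3\le n\le5$ and $C>0$. Then $\varrho_K\ll(\log X)^{n-1}$ for all $K\in\cF_n(X)$, and $\varrho_K\ll(\log\log X)^{n-1}$ with $O(X(\log X)^{-C})$ exceptions.
\end{lem}
\begin{proof}
Put $s_0=1+1/\log X$. By the Hadamard product, the completed zeta function multiplied by $s(s-1)$ is increasing for $s\ge1$. Hence $\varrho_K\ll\zeta_K(s_0)/\zeta(s_0)$, which gives the first bound.

For $x\in V_\Z$ let $a_p(x)\le n$ be the number of homomorphisms $\Lambda_x\to\mathbb F_p$. If $\Lambda_x=\co_K$ then
\begin{equation}\label{euler}
\log\varrho_K\le\sum_p(a_p(x)-1)p^{-s_0}+O(1).
\end{equation}
The rings $\Lambda_x$ define a finite cover of $V$ which is \'etale where $\Delta\ne0$. This \'etale cover is geometrically connected, because one rational fiber is a field and another is $\Q^n$. By the Lang--Weil estimate, the mean of $a_p$ over $V_{\mathbb F_p}$ is $1+O(p^{-1/2})$.

Choose a power $Y$ of $\log X$ so that Lemma \ref{cusp} has an acceptable number of exceptions, and put $H=YX^{1/\nu}$. For distinct $p,p'\le H^{1/4}$ the mean of $(a_p-1)(a_{p'}-1)$ over $\|x\|\le H$ is $O((pp')^{-1/2})$. So the part of the sum in \eqref{euler} with $z<p\le H^{1/4}$ has mean square $O(1/z)$. It is therefore at most $1$ for all but $O(XY^\nu/z)$ points. We take $z=Y^\nu(\log X)^C$. The primes $p>H^{1/4}$ contribute $O(1)$, and the primes $p\le z$ contribute at most $(n-1)\log\log z+O(1)$.
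\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{main1} with $S=\emptyset$ and $T=T_X$. With $O(X(\log X)^{-3n})$ exceptions, every nonzero vector in the logarithmic unit lattice has length $\gg T_X$. Then $R_K\gg T_X^{\,r}$ by Minkowski's first theorem.

The class number formula gives $h_K\ll X^{1/2}\varrho_K/R_K$. Since $R_K\gg1$ always, the fields just excluded and those excluded in Lemma \ref{residue} with $C=3n$ contribute $O(X^{3/2}(\log X)^{-2n})$. Each of the other $O(X)$ fields has $h_K\ll X^{1/2}(\log\log X)^{n-1}T_X^{-r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponent}]
Let $S$ be the set of primes up to $P$. If $p\in S$ splits in $K$ and a prime above it has order $k$ in the class group, then $K$ has an $S$-unit $u\notin\Q$ of height $\frac k2\log p$. By Theorem \ref{main1} with $T=T_X\log P$, we have $k>T_X$ outside $o(X)$ fields. The density of the fields in which no prime of $S$ splits tends to $0$ as $P\to\infty$.
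\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Hilbert's irreducibility theorem almost all $f$ have group $\gS_n$. By \cite[Theorem 1.5]{BSW}, for almost all $f$ the discriminant is not divisible by $p^2$ for any $p>X^{1/2}$. Whether $\Z[x]/(f)$ is maximal at $p$ depends on $f$ modulo $p^2$, and the non-maximal classes have density $p^{-2}$ (see \cite[\S1]{BSW}). So, given $\vep>0$, we may enlarge $S$ so that this ring is maximal outside $S$ for all but a proportion $\vep+o(1)$ of the $f$. We may then choose $B$ so that the discriminant has order at most $B$ at each $p\in S$, apart from a further proportion $\vep+o(1)$.

Now fix $a_1,\dots,a_{n-1}$ and apply Proposition \ref{two-kinds} with $t=a_n$, $H=X^n$ and $T=T_X$. The exceptional proportion is at most $2\vep+o(1)$, and $\vep$ is arbitrary.
\end{proof}

\section{Division of points over paired quadratic fields}\label{division}

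In this section implied constants depend on $A$ and $\hat h$. Replacing $\hat h$ by a multiple, we may assume that it comes from a projective embedding over $\Q$ in which the origin is $(1:0:\dots:0)$. Let $S_A$ be a finite set of primes containing $2$, outside which the image has good reduction as an abelian variety. Put $k=\Q(A[2])$, which is unramified outside $S_A$. Reduction at a prime outside $S_A$ is bijective on $2$-torsion points.

Let $K$ be a finite extension of $k$ and $\Gamma_K$ its absolute Galois group. Let $d$ be squarefree and let $m$ be a positive divisor of $d$, prime to $S_A$, whose prime factors are unramified in $K$. We denote by $A(K,d,m)$ the set of points $Q\in A(\Qbar)$ of infinite order such that
\begin{itemize}
\item[(i)] $\sigma Q=\chi_d(\sigma)Q$ for all $\sigma\in\Gamma_K$, and
\item[(ii)] $Q$ reduces to $0$ at every prime of $\Qbar$ dividing $m$.
\end{itemize}
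If $P\in A_d(\Q)$ has infinite order then $2P\in A(k,d,m)$. Indeed, an element of the inertia group at a prime dividing $m$ sends $P$ to $-P$ and does not change its reduction.

\begin{lem}\label{lower}
If $Q\in A(K,d,m)$ then $\hat h(Q)\ge\frac12\log m-O(1)$.
\end{lem}
\begin{proof}
We may assume that $m>1$. Then $Q=(1:x_1:x_2:\cdots)$ and some $x_i$ is nonzero. This $x_i$ is divisible by every prime of $K(\sqrt d)$ dividing $m$, and these primes have ramification index $2$. So $\Ht(x_i)\ge\frac12\log m$. The Weil height of $Q$ is at least $\Ht(x_i)$ and differs from $\hat h(Q)$ by $O(1)$.
\end{proof}

The next lemma is the main step. In it the fields $\Q(\sqrt{bmp})$ and $\Q(\sqrt{bmp'})$ are paired with respect to $\Q(\sqrt{pp'})$.

\begin{lem}\label{halving}
Let $\Pi\supseteq S_A$ be a finite set of primes. Let $K/k$ be a multiquadratic extension of degree $2^i$, unramified at the finite primes outside $\Pi$. Let $b$ be a squarefree integer composed of primes in $\Pi$, and $m$ a positive squarefree integer prime to $\Pi$. Suppose that for each $p$ in some set of primes, none in $\Pi$ and none dividing $m$, we are given $Q_p\in A(K,bmp,mp)$.

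Then this set can be divided into at most $\exp(O(2^i(\#\Pi+\omega(m))))$ classes with the following property. If $p\ne p'$ lie in the same class, there is $Q\in A(K(\sqrt{pp'}),bmp,m)$ with
\begin{equation*}
\hat h(Q)=\tfrac14\bigl(\hat h(Q_p)+\hat h(Q_{p'})\bigr).
\end{equation*}
\end{lem}
\begin{proof}
Choose $R_p$ with $2R_p=Q_p$, and for $\sigma\in\Gamma_K$ put
\begin{equation*}
\psi_p(\sigma)=\sigma R_p-\chi_{bmp}(\sigma)R_p\in A[2].
\end{equation*}
Since $A[2]\subseteq A(K)$, this is a homomorphism. If $\gP$ is a prime of $\Qbar$ dividing $mp$, then $R_p$ is congruent modulo $\gP$ to a unique $t_p(\gP)\in A[2]$, and
\begin{equation}\label{rigid}
t_p(\sigma\gP)=t_p(\gP)+\psi_p(\sigma)\qquad(\sigma\in\Gamma_K).
\end{equation}
In particular $\psi_p$ vanishes on the decomposition group at $\gP$. At any other finite prime outside $\Pi$, an inertia element $\sigma$ has $\chi_{bmp}(\sigma)=1$ and fixes the reduction of $R_p$, so that again $\psi_p(\sigma)=0$. Thus $\psi_p$ is unramified at all finite primes outside $\Pi$, including those above $p$.

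The Galois group of the maximal pro-$2$ extension of $k$ unramified outside $\Pi$ and $\infty$ has $O(\#\Pi)$ generators, by Kummer theory. By Schreier's theorem the subgroup fixing $K$ has $O(2^i\#\Pi)$ generators. So there are $\exp(O(2^i\#\Pi))$ possibilities for $\psi_p$. Given $\psi_p$, by \eqref{rigid} the values of $t_p$ at the primes dividing $m$ are determined by one value above each of the $O(2^i\omega(m))$ primes of $K$ dividing $m$. We put $p$ and $p'$ in the same class if $\psi_p=\psi_{p'}$ and $t_p(\gP)=t_{p'}(\gP)$ for all $\gP\mid m$.

For such a pair let $Q=R_p+R_{p'}$. If $\sigma\in\Gamma_K$ fixes $\sqrt{pp'}$, then $\chi_{bmp}(\sigma)=\chi_{bmp'}(\sigma)$ and
\begin{equation*}
\sigma Q=\chi_{bmp}(\sigma)Q+2\psi_p(\sigma)=\chi_{bmp}(\sigma)Q .
\end{equation*}
Modulo $\gP\mid m$ we have $Q\equiv2t_p(\gP)=0$. Since $K$ is unramified at $p$, some $\sigma\in\Gamma_K$ moves $\sqrt{pp'}$, and so acts on $Q_p$ and $Q_{p'}$ with opposite signs. The height pairing is Galois invariant, and hence these two points are orthogonal. As $2Q=Q_p+Q_{p'}$, the formula for $\hat h(Q)$ follows. It also shows that $Q$ has infinite order.
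\end{proof}

From now on $X$ is large and $\xi=\log\log X$.

\begin{prop}\label{box}
Let $b_0$ be a squarefree integer composed of primes in $S_A$. Let $m_0\ge X^{1/4}$ be squarefree and prime to $S_A$, with $\omega(m_0)\le2\xi$. Let $j\le\xi$ and let $\cP_1,\dots,\cP_j$ be disjoint finite sets of primes, none in $S_A$ and none dividing $m_0$, with $\log\#\cP_i\ge2^i\xi^3$.

Then the proportion of $(p_1,\dots,p_j)\in\cP_1\times\dots\times\cP_j$ for which the twist by $d=b_0m_0p_1\cdots p_j$ has a rational point of infinite order with $\hat h\le\frac1{40}2^j\log X$ is less than $e^{-\xi^2}$.
\end{prop}
\begin{proof}
Suppose not. We choose, successively for $i=1,\dots,j$, distinct primes $p_i,p_i'\in\cP_i$. Put
\begin{equation*}
K_i=k\bigl(\sqrt{p_1p_1'},\dots,\sqrt{p_ip_i'}\bigr).
\end{equation*}
Let $\mathcal E_i$ be the set of $(p_{i+1},\dots,p_j)\in\cP_{i+1}\times\dots\times\cP_j$ for which
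\begin{equation*}
A(K_i,\ b_0m_0p_1\cdots p_j,\ m_0p_{i+1}\cdots p_j)
\end{equation*}
contains a point with $\hat h\le\frac1{10}2^{j-i}\log X$. Let $\delta_i$ be its density. By doubling the given points we see that $\delta_0\ge e^{-\xi^2}$. We show by induction that the choices can be made so that
\begin{equation}\label{density}
\log(1/\delta_i)\le2^i(\xi^2+Ci\xi)
\end{equation}
for a constant $C$.

Suppose that $i<j$ and that \eqref{density} holds for $i$. For each $z=(p_{i+2},\dots,p_j)$ apply Lemma \ref{halving} to the set of $p\in\cP_{i+1}$ with $(p,z)\in\mathcal E_i$, taking
\begin{equation*}
\Pi=S_A\cup\{p_1,p_1',\dots,p_i,p_i'\},\quad b=b_0p_1\cdots p_i,\quad m=m_0p_{i+2}\cdots p_j .
\end{equation*}
There are at most $M_i=\frac12\exp(C2^i\xi)$ classes, if $C$ is large enough. Let $n_i=\#\cP_{i+1}$. By \eqref{density} and our hypothesis, $n_i\ge2M_i/\delta_i$. By the Cauchy--Schwarz inequality, the number of ordered pairs $p\ne p'$ in a common class is, on average over $z$, at least
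\begin{equation*}
\frac{\delta_i^2n_i^2}{M_i}-\delta_in_i\ge\frac{\delta_i^2n_i^2}{2M_i}.
\end{equation*}
So one pair $(p_{i+1},p_{i+1}')$ occurs for a proportion at least $\delta_i^2/(2M_i)$ of the $z$. By Lemma \ref{halving} all these $z$ lie in $\mathcal E_{i+1}$. This proves \eqref{density} for $i+1$.

Since $\delta_j>0$, there is a point $Q\in A(K_j,d,m_0)$ with $\hat h(Q)\le\frac1{10}\log X$. But Lemma \ref{lower} gives $\hat h(Q)\ge\frac18\log X-O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Fix a large integer $q$. For $1\le l\le q-2$ let $I_l$ be the set of primes with $l\xi/q<\log\log p\le(l+1)\xi/q$, and put $j_0=\lfloor(1-1/q)\xi/q\rfloor$. By the Tur\'an--Kubilius inequality, all but $o(X)$ integers $|d|\le X$ have $\omega(d)\le2\xi$ and at least $j_0$ prime factors in each $I_l$. We may assume that $|d|>X^{1/2}$. We may also assume that no two prime factors of $d$ in $\bigcup I_l$ lie in one interval $(2^\lambda,2^{\lambda+1}]$ with $\lambda\in\Z$, because each such interval accounts for $O(X/\lambda^2)$ integers.

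Let $d$ be squarefree with these properties. Choose $j_0$ of its prime factors from each $I_l$ and call them $p_1<\dots<p_j$, where $j=(q-2)j_0$. If $p_i\in I_l$ then $i\le l\xi/q$, and so
\begin{equation*}
\log p_i\ge e^{l\xi/q}\ge2^i(e/2)^{\xi/q}.
\end{equation*}
Also $\log(p_1\cdots p_j)\le\xi(\log X)^{1-1/q}$. Write $d=b_0m_0p_1\cdots p_j$, where $b_0$ contains the sign and the primes in $S_A$. Let $\cP_i$ consist of the primes which lie in the same interval $(2^\lambda,2^{\lambda+1}]$ as $p_i$ and do not divide $m_0$. The hypotheses of Proposition \ref{box} then hold.

All the boxes $\{b_0\}\times\{m_0\}\times\cP_1\times\dots\times\cP_j$ obtained in this way consist of tuples with $m_0p_1\cdots p_j\le2^jX$, and distinct boxes are disjoint. Their total size is therefore
\begin{equation*}
\ll2^jX\Bigl(\sum_{p\le X}\frac1p\Bigr)^j\le Xe^{O(\xi\log\xi)}.
\end{equation*}
By Proposition \ref{box}, at most $Xe^{-\xi^2+O(\xi\log\xi)}=o(X)$ of our $d$ admit a point of infinite order with $\hat h\le\frac1{40}2^j\log X$. Finally $j\ge(1-3/q)\xi-q$, so that $2^j\gg_q(\log X)^{(1-3/q)\log2}$. Taking $q>3/\vep$ completes the proof.
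\end{proof}

\end{document}
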